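\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\operatorname{\mathbf{E}}}
\newcommand{\Var}{\operatorname{\mathbf{Var}}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Approximately Counting Packings into Many Knapsacks\\ in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
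\begin{document}
\maketitle

\begin{abstract}
We study \#Multiple-Knapsack: count the ways to place some of $n$ weighted items into $m$ knapsacks without exceeding any capacity. The case $m=1$ is \#Knapsack, which can now be approximated in near-linear time. The techniques behind those algorithms take time exponential in $m$.

We remove the exponential dependence on the number of knapsacks. If each knapsack holds at most $k$ items, our randomized algorithm computes a $(1\pm\eps)$-approximation in time $2^{k\polylog(n+m)}\cdot\widetilde O(\eps^{-2})$. This is quasi-polynomial for every $m$ when $k$ is polylogarithmic, although already for $k=3$ it is strongly NP-hard to decide whether all items fit. We also obtain quasi-polynomial time for arbitrary weights when there are at least $n/\polylog n$ knapsacks, all of the same capacity. For constant $k$ we give a polynomial-time counting analogue of the Karmarkar--Karp theorem: packings of \emph{all} items can be counted up to a quasi-polynomial factor and a slack of polylogarithmically many items.

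There are two main ideas.
\begin{itemize}
\item We replace the input by a random instance that repeats some items and omits others, but has almost the same number of items below every weight. This changes the count by a quasi-polynomial factor, and it turns disjointness of the knapsacks into a Gaussian penalty.
\item Glauber dynamics mixes in polynomial time under this penalty. The proof compares two independent samples in Fourier space, using the Pr\'ekopa--Leindler inequality.
\end{itemize}
\end{abstract}

\section{Introduction}

Counting the subsets of $n$ weighted items that fit into a knapsack is one of the basic problems of approximate counting. Dyer, Frieze, Kannan, Kapoor, Perkovic and Vazirani~\cite{DFK93} gave a mildly exponential algorithm, and Morris and Sinclair~\cite{MS04} gave the first fully polynomial randomized approximation scheme (FPRAS). Dyer~\cite{Dye03} found a simpler FPRAS based on rounding, dynamic programming and rejection sampling. Deterministic schemes followed~\cite{GKM11}; see~\cite{JPSa} for a recent one.

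Feng and Jin~\cite{FJ25} improved Dyer's algorithm to $\widetilde O(n^{1.5}\eps^{-2})$ time. They asked for near-linear time, and for progress on the other versions of the problem. The first question has been answered by Jin, Park and Saha~\cite{JPSb}, in time $\widetilde O(n\eps^{-2})$, and by Chen, Ma, Mao and Zhang~\cite{CMMZ}, in time $O_\delta(n+\eps^{-1-\delta})$ for every $\delta>0$.

Much less is known when there are many constraints. The schemes of~\cite{MS04,Dye03,GKM11} extend to a \emph{fixed} number of knapsack constraints, and the exponent of the running time grows with that number. In this paper we consider Multiple Knapsack, a standard many-constraint problem whose optimization version has a PTAS~\cite{CK05}. There are $n$ items of weights $0\le W_1\le\dots\le W_n$ and $m$ knapsacks of capacities $T_1,\dots,T_m\ge0$. The set of \emph{packings} is
\[
\Omega:=\Big\{f\colon[n]\to\{0,1,\dots,m\}\ :\ \sum_{i:f(i)=j}W_i\le T_j\ \text{ for all }j\in[m]\Big\},
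\]
where $f(i)=0$ means that item $i$ is left out. A dynamic program in the style of~\cite{Dye03} must record all $m$ loads. One can also view a packing as a matching in a hypergraph, but counting hypergraph matchings is NP-hard to approximate in general~\cite{KRS12}. We are not aware of an earlier approximation scheme designed for unbounded $m$, even when each knapsack holds only three items. This leads to the question:
\begin{center}
\emph{Can packings be counted approximately without paying exponentially for the number of knapsacks?}
\end{center}

\subsection{Our results}

The answer is yes whenever each knapsack holds few items. Let $k\ge1$ be an upper bound on the number of items that one knapsack can hold.

\begin{theorem}[Main]\label{thm:main}
There is a randomized algorithm that, given $\eps\in(0,1)$, outputs a $(1\pm\eps)$-approximation of $|\Omega|$ with probability at least $2/3$ in time
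\[
\exp\big(O(k\log^5(n+m))\big)\cdot\eps^{-2}\polylog(2/\eps).
\]
A packing within total variation distance $\delta$ of uniform can be sampled in time $\exp(O(k\log^5(n+m)))\cdot\polylog(2/\delta)$.
\end{theorem}

The weights and capacities are arbitrary. We assume that each fits in a machine word; otherwise the time is multiplied by a polynomial in their bit length. For equal capacities, the bound $k$ can be replaced by the ratio $n/m$.

\begin{corollary}\label{cor:equal}
If $T_1=\dots=T_m$, then a $(1\pm\eps)$-approximation of $|\Omega|$ can be computed with probability at least $2/3$ in time $\exp\big(O((1+n/m)\log^6((n+m)/\eps))\big)$, however many items a knapsack can hold.
\end{corollary}

Next, let $\Omega^{(b)}$ be the set of packings that leave out at most $b$ items. Deciding whether $\Omega^{(0)}$ is empty is strongly NP-hard for $k=3$, as it includes 3-Partition~\cite{GJ79}. Karmarkar and Karp~\cite{KK82} showed that bin packing can be solved in polynomial time with polylogarithmic additive slack. We show that, for constant $k$, such slack also suffices for counting up to a quasi-polynomial factor.

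\begin{theorem}\label{thm:poly}
There are $b=O(k\log^4(n+m))$ and $R=\exp(O(k\log^5(n+m)))$ and a randomized $(n+m)^{O(k)}$-time algorithm that, with probability at least $2/3$, outputs numbers $Z$ and $Z_0$ with
\[
|\Omega|\le Z\le R\,|\Omega|\qquad\text{and}\qquad|\Omega^{(0)}|\le Z_0\le R\,|\Omega^{(b)}|.
\]
\end{theorem}

Our proofs use only the order of the items. For multisets $X,Y$ over $[n]$, write $X\preceq Y$ if there is an injection that sends each element of $X$ to an element of $Y$ that is at least as large. Call a family $\caF\subseteq2^{[n]}$ \emph{shifted} if it is nonempty and contains every set $X$ with $X\preceq Y$ for some $Y\in\caF$. \emph{Theorems~\ref{thm:main} and~\ref{thm:poly} hold when knapsack $j$ accepts the sets in an arbitrary shifted family $\caF_j$ of sets of size at most $k$}, given by a membership oracle. This covers explicit cardinality limits. It also covers weights that depend on the knapsack, and several constraints per knapsack, provided that all of them order the items in the same way.

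\begin{remark}
Some structure is needed: for down-closed families with no common order, approximation is NP-hard for a constant $k$. Take a cubic graph with $v$ vertices and put $t$ red and $t$ blue items on each edge. Let each vertex be a knapsack that accepts any monochromatic set of items on its three edges. Once a color is chosen at each vertex, an uncut edge contributes $3^t$ choices and a cut edge contributes $4^t$. So $\log|\Omega|$ is within $v\log2$ of $\frac32tv\log3+t\log(4/3)\cdot\mathrm{maxcut}$. For a large constant $t$, approximating $|\Omega|$ within $e^{v}$ is then NP-hard, because cubic Max-Cut is APX-hard~\cite{AK00}.
\end{remark}

Our results have two limitations. The approximation scheme is quasi-polynomial, not polynomial. It also gives no quasi-polynomial bound when knapsacks hold polynomially many items, so it does not subsume the algorithms for $m=1$.

\subsection{Technical overview}

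\subsubsection{Shifting the items}
Like Dyer~\cite{Dye03}, we sample from a larger but simpler space and reject the samples that are not solutions. Rounding the weights does not make the space simple here, so we work with the ranks of the items instead.

Replacing each item by the next lighter one preserves feasibility, and a single item has only $m+1$ possible destinations. Hence shifting \emph{all} items by one rank changes $|\Omega|$ by a factor of at most $m+1$. This is the counting version of linear grouping for bin packing~\cite{FL81,KK82}. Used directly, it does not go far. Groups of $s$ consecutive items cost a factor $(m+1)^s$ and leave a dynamic program with $(s+1)^{n/s}$ states, which balances at $s\approx\sqrt n$.

\subsubsection{Resampling the instance}
Let each knapsack $j$ choose a feasible multiset $x_j$ of items, ignoring the others, with weight $1/x_j!$. Let $u=\sum_jx_j$ record how often each item is used. The total weight of the choices with a given $u$ is $1/u!$ times the number of ways to pack an instance with $u_i$ distinguishable copies of item $i$. So if we multiply the weights by any function $\Psi(u)$, we get a mixture of uniformly random packings of random instances.

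We take $\Psi$ to be a Gaussian penalty on the number of copies in each dyadic interval of ranks. Then every prefix has the right number of copies up to an error $k\polylog n$. By shifting, the random instance has almost the same number of packings as the input. Prefix discrepancy has been used in this way to round the bin packing LP~\cite{EPR13,Rot13}. For counting, the essential point is that $\Psi$ depends only on the instance. It can distort the distribution of $u$ exponentially and still treat all packings of each $u$ equally.

\subsubsection{Sampling under a Gaussian penalty}
The penalty is strong: it holds the counts in long intervals far closer to their targets than independent choices would. Nevertheless, resampling one knapsack at a time mixes rapidly. Take two independent samples and forget, for each knapsack, which of its two contents came from which sample. This is the duplicate-variable method of statistical mechanics~\cite{Gin70}. What remains is a distribution on signs $s_j$ proportional to $\exp(-\|\sum_js_ja_j\|^2/4\sigma^2)$, where each $a_j$ has small $\ell_1$ norm.

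Its Fourier representation is a Gaussian integral of $\prod_j\cos\ip{a_j}{\xi}$. We show that almost all of the absolute mass lies in a small box where every cosine is positive. This bounds the covariance of the signs, and the local-to-global argument of~\cite{CCL03,AL20,ALO20} turns that bound into a spectral gap.

The choice of $\sigma$ plays the role of the smoothing parameter of a lattice~\cite{MR07}, and Fourier integrals of this type appear in discrepancy theory~\cite{HR19}. In related recent work, Guo, Spielman and Zhang~\cite{GSZ26} analyze Glauber dynamics for an Ising model that balances vectors, and Barvinok~\cite{Bar26} approximates Gaussian-penalized sums over integer points by interpolation. We use no result from these papers.

\subsubsection{Prices}
Instances with more light items have more packings, so the knapsacks pull $u$ away from its target. We cancel the pull by putting a price on each dyadic interval. This is exponential tilting, which is also used in~\cite{JPSb,CMMZ}. We find the prices by convex minimization. They make the running time exponential only in $k\polylog(n+m)$, and they let us handle packings of all items.

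\subsection{Open problems}
The main question is whether \#Multiple-Knapsack has an FPRAS. Theorem~\ref{thm:main} shows that for polylogarithmic $k$ it cannot be NP-hard to approximate, unless NP has randomized quasi-polynomial algorithms. Our method loses a factor $m+1$ for each rank of shift, and the mixing argument needs a polylogarithmic shift. A second question is whether quasi-polynomial time is possible for all $k$. A third is whether the algorithm can be made deterministic.

\subsection*{Paper Organization}
Section~\ref{sec:prelim} fixes the parameters and states the tools we use. Section~\ref{sec:structure} compares the input with resampled instances. Section~\ref{sec:soft} gives the sampler for Gaussian penalties, and Section~\ref{sec:main} proves the main results. Section~\ref{sec:sign} proves the lemma on signings.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notations and assumptions}
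Logarithms are natural, $\N=\{0,1,\dots\}$, and $\|\cdot\|$ is the Euclidean norm. For a vector $u$ over $\N$, write $|u|=\sum_pu_p$ and $u!=\prod_pu_p!$. The standard basis vectors are $e_p$.

We work with shifted families $\caF_1,\dots,\caF_m$, so $f\in\Omega$ means that $f^{-1}(j)\in\caF_j$ for all $j\in[m]$. We assume $n,m\ge1$ and $k\le n$. A multiset $X$ \emph{fits} in knapsack $j$ if $X\preceq Y$ for some $Y\in\caF_j$. If $X$ fits and $X'\preceq X$, then $X'$ fits. A set fits if and only if it belongs to $\caF_j$.

Let $L$ be the least positive integer with $2^L\ge50(n+m)L^{5/2}$, and set
\[
P=2^L,\quad K=4kL,\quad\sigma=4K\sqrt L,\quad\Delta=\lceil3\sigma L\rceil,\quad\Delta'=4\Delta L,\quad M=4P^2.
\]
Then $7\le L=O(\log(n+m))$. Also $\Delta\le49kL^{5/2}$, so $n+\Delta\le P$, and $k,m\le P/50$.

Let $V$ be the set of the $2P-1$ dyadic intervals of $[P]$, viewed as the nodes of a complete binary tree. Let $A\in\{0,1\}^{V\times[P]}$ be their incidence matrix. Each column of $A$ has $L+1$ ones. For $u\in\N^P$, define
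\[
y(u):=A(u-\mathbf1),\qquad\Psi(u):=\exp\big(-\|y(u)\|^2/2\sigma^2\big).
\]
By the parallelogram law,
\begin{equation}\label{eq:par}
\Psi(u)\Psi(u')=\exp\Big(-\frac{\|A(u+u'-2\cdot\mathbf1)\|^2}{4\sigma^2}\Big)\exp\Big(-\frac{\|A(u-u')\|^2}{4\sigma^2}\Big).
\end{equation}

We describe the algorithms with exact arithmetic. The probabilities they use are computed from exponentials of numbers of magnitude $P^{O(1)}$. Working with $P^{O(1)}+O(\log(1/\delta))$ bits changes each random choice by at most $\delta$ in total variation.

\subsection{Probability and optimization background}
We use three standard facts.
\begin{itemize}
\item \emph{Pr\'ekopa--Leindler inequality}~\cite{Gar02}. If nonnegative integrable functions on $\R^V$ satisfy $h(\frac{\xi+\xi'}2)\ge\sqrt{f(\xi)g(\xi')}$ for all $\xi,\xi'$, then $\int h\ge(\int f\int g)^{1/2}$.
\item \emph{Mixing}~\cite{LP17}. Glauber dynamics for a distribution $\mu$ picks a uniformly random coordinate and resamples it given the others. If its spectral gap is $\lambda$, then it is within total variation distance $\delta$ of $\mu$ after $O(\lambda^{-1}\log(1/(\delta\mu_{\min})))$ steps, where $\mu_{\min}$ is the smallest probability of a state.
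\item \emph{Stochastic subgradient method}~\cite{NJLS09}. Let $\Phi$ be convex on a box of diameter $G_1$. Suppose that at any point we can draw a random vector of norm at most $G_2$ whose mean is a subgradient. Then $O(1+G_1^2G_2^2\log(2/\delta))$ draws suffice to find, with probability $1-\delta$, a point where $\Phi\le\min\Phi+1$.
\end{itemize}

The following lemma is proved in Section~\ref{sec:sign}.

\begin{lemma}[Gaussian-weighted signings]\label{lem:sign}
Let $a_1,\dots,a_t\in\R^V$ satisfy $\|a_j\|_1\le K$. For $s\in\{\pm1\}^t$ put $z(s)=\sum_js_ja_j$, and draw $s$ with probability proportional to $\exp(-\|z(s)\|^2/4\sigma^2)$.
\begin{enumerate}
\item[(a)] For all $h\in\R^V$, we have $\Ex e^{\ip h{z(s)}}\le2e^{\sigma^2\|h\|^2}$.
\item[(b)] If $t\le5P^2$, then $\Ex\ip cs^2\le\frac32\|c\|^2$ for all $c\in\R^t$.
\end{enumerate}
\end{lemma}

\section{Structural properties of resampled instances}\label{sec:structure}

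Call the elements of $[P]$ \emph{positions}. A position $p\le n+\Delta$ is \emph{active} and has \emph{type} $\max\{1,p-\Delta\}\in[n]$. A vector $u\in\N^P$ describes a \emph{resampled instance} with $u_p$ distinguishable \emph{copies} at position $p$. We number the copies $1,\dots,|u|$ in nondecreasing order of position.

A packing of $u$ is a map $g$ from the copies to $\{0,\dots,m\}$ that sends inactive copies to $0$ and gives each knapsack a multiset of types that fits. Let $\Omega(u)$ be the set of these packings. Define
\[
U(p):=u_1+\dots+u_p,\qquad D(u):=\max_{p\in[P]}|U(p)-p|.
\]
We call $u$ \emph{balanced} if $D(u)\le\Delta$. In that case $|u|\le2P$, the number $U(n+\Delta)$ of active copies lies in $[n,n+2\Delta]$, and $\|y(u)\|_\infty\le2\Delta$.

\begin{lemma}[Shifting]\label{lem:shift}
\begin{enumerate}
\item[(a)] Let $u$ be balanced and $f\in\Omega$. The map $\hat f$ that agrees with $f$ on the first $n$ copies and is $0$ on the others belongs to $\Omega(u)$.
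\item[(b)] Let $D(u)\le\Delta'$ and $c=\Delta+\Delta'$. For $g\in\Omega(u)$ and $i\in[n]$, put $\check g(i)=g(i+c)$, or $\check g(i)=0$ if there is no copy $i+c$. Then $\check g\in\Omega$, and the map $g\mapsto\check g$ is at most $(m+1)^c$-to-one.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $i\in[n]$ we have $U(i+\Delta)\ge i$. So copy $i$ has position at most $i+\Delta$, and hence is active with type at most $i$. The multiset of types in knapsack $j$ is therefore $\preceq f^{-1}(j)$.

(b) Suppose copy $l>c$ is at an active position $p$. Then $l\le U(p)\le p+\Delta'$, so $l-c\le p-\Delta$. Thus $l-c$ is at most the type of this copy, and in particular $l-c\le n$. It follows that $\check g^{-1}(j)$ is $\preceq$ the multiset of types in knapsack $j$, so $\check g\in\Omega$. It also follows that $\check g$ determines $g$ on all copies after the first $c$.
\end{proof}

Call a random $u\in\N^P$ \emph{concentrated} if
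\[
\Ex e^{\ip h{y(u)-\Ex y(u)}}\le2e^{\sigma^2\|h\|^2}\qquad\text{for all }h\in\R^V.
\]
Each prefix $[p]$ is a disjoint union of at most $L$ dyadic intervals. Take $h$ to be $\pm1/\sigma$ on these intervals and $0$ elsewhere. Markov's inequality and a union bound show that a concentrated $u$ satisfies
\begin{equation}\label{eq:tail}
\Pr\Big[\max_p|U(p)-\Ex U(p)|>\lambda\Big]\le4P\,e^{L-\lambda/\sigma}.
\end{equation}

Our reference distribution on resampled instances is
\[
\rho(u):=\frac1C\cdot\frac{\Psi(u)}{u!},\qquad C:=\sum_{u\in\N^P}\frac{\Psi(u)}{u!}.
\]
It does not depend on the families $\caF_j$. All its exponential moments are finite, since $\Psi\le1$.

\begin{lemma}\label{lem:balanced}
A sample from $\rho$ is balanced with probability at least $1/2$.
\end{lemma}
\begin{proof}
\emph{Concentration.} Draw $u,u'$ independently from $\rho$ and condition on $w=u+u'$. By~\eqref{eq:par}, the conditional probability of $u$ is proportional to
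\[
\prod_p\binom{w_p}{u_p}\cdot\exp\big(-\|A(u-u')\|^2/4\sigma^2\big).
\]
So $A(u-u')$ is distributed as $z(s)$ in Lemma~\ref{lem:sign}, for the list that contains each column $Ae_p$ exactly $w_p$ times. Hence $\Ex e^{\ip h{y(u)-y(u')}}\le2e^{\sigma^2\|h\|^2}$. Jensen's inequality in $u'$ shows that $u$ is concentrated.

\emph{The mean.} Exchanging the two subtrees below any node preserves $\rho$. So $\Ex u_p$ has the same value $\alpha>0$ for all $p$, and $\Ex y_v=(\alpha-1)|v|$. Fix $p$ and put
\[
S:=\sum_{v\ni p}\Ex y_v=(\alpha-1)(2P-1).
\]
Reindexing the sum that defines $\Ex u_p$ and applying Jensen's inequality gives
\[
\alpha=\Ex\frac{\Psi(u+e_p)}{\Psi(u)}=\Ex\exp\Big(-\sum_{v\ni p}\frac{2y_v+1}{2\sigma^2}\Big)\ge\exp\Big(-\frac{2S+L+1}{2\sigma^2}\Big).
\]
Thus $\alpha\le1$ implies $S\ge-(L+1)/2$.

For the other direction, let $v\ni p$ and $u(v)=\sum_{p'\in v}u_{p'}=y_v+|v|$. By symmetry inside $v$,
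\[
\Ex[u_py_v]=\frac{\Ex[u(v)y_v]}{|v|}\ge\frac{\Ex u(v)\cdot\Ex y_v}{|v|}=\alpha\Ex y_v.
\]
Reindex again, and apply Jensen's inequality to the distribution $u_p\rho(u)/\alpha$:
\[
1=\Ex\Big[u_p\exp\Big(\sum_{v\ni p}\frac{2y_v-1}{2\sigma^2}\Big)\Big]\ge\alpha\exp\Big(\frac{2S-L-1}{2\sigma^2}\Big).
\]
Thus $\alpha\ge1$ implies $S\le(L+1)/2$.

In both cases $|S|\le(L+1)/2$, so $|\Ex U(p)-p|=|\alpha-1|\,p\le L$ for every $p$. Now use~\eqref{eq:tail} with $\lambda=\Delta-L$. Since $\Delta\ge3\sigma L$ and $L\le\sigma$, the probability that $D(u)>\Delta$ is at most $4Pe^{1-2L}\le1/2$.
\end{proof}

\section{Basic algorithmic primitive: soft models}\label{sec:soft}

\begin{definition}
A \emph{soft model} has $r\le5P^2$ variables. Variable $j$ has a nonempty alphabet $\Sigma_j\subseteq\{x\in\N^P:|x|\le k\}$ and a weight function $\pi_j\colon\Sigma_j\to\R_{>0}$. For a fixed offset $u_0\in\N^P$, the model is the distribution
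\[
\mu(x_1,\dots,x_r)\ \propto\ \Psi(u)\prod_j\pi_j(x_j),\qquad u:=u_0+\sum_jx_j.
\]
\end{definition}

Conditioning on the values of some variables gives another soft model.

\begin{theorem}\label{thm:soft}
In every soft model, $u$ is concentrated and Glauber dynamics has spectral gap at least $1/r^2$.
\end{theorem}
\begin{proof}
The group $\{\pm1\}^r$ acts on pairs of states: $s$ exchanges the $j$-th coordinates of the two states whenever $s_j=-1$. Draw two independent states from $\mu$ and condition on their orbit. Let $(x,x')$ be a fixed representative of the orbit and put $a_j=A(x_j-x_j')$. Then $\|a_j\|_1\le2k(L+1)\le K$.

The product of all the weights $\pi_j$ and the vector $u+u'$ are constant on the orbit. Each element of the orbit is obtained from $(x,x')$ by the same number of sign vectors. By~\eqref{eq:par}, the conditioned pair is therefore obtained by applying a random $s$ distributed as in Lemma~\ref{lem:sign}, and $y(u)-y(u')=z(s)$. Part (a) of that lemma and Jensen's inequality show that $u$ is concentrated.

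Now let $\ell(x)=\sum_jf_j(x_j)$ for arbitrary functions $f_j$, and put $c_j=f_j(x_j)-f_j(x'_j)$. The difference of $\ell$ between the two states is $\ip cs$, and each $c_j^2$ is constant on the orbit. Apply part (b) and average over orbits. Since the mean squared difference of two independent samples is twice the variance, we get
\begin{equation}\label{eq:si}
\Var\Big(\sum_jf_j(x_j)\Big)\le\frac32\sum_j\Var f_j(x_j).
\end{equation}

Let $f$ be any function of mean zero and take $f_j=\Ex[f\mid x_j]$. Then $\sum_j\Var f_j=\Ex[f\sum_jf_j]$. By Cauchy--Schwarz and~\eqref{eq:si}, $\sum_j\Var f_j\le\frac32\Var f$. The law of total variance now gives
\begin{equation}\label{eq:step}
\Big(r-\frac32\Big)\Var f\le\sum_j\Ex\Var(f\mid x_j).
\end{equation}

Write $\Var_i$ for the variance conditioned on all variables except $x_i$. We prove by induction on $r$ that every soft model satisfies $\Var f\le r\sum_i\Ex\Var_if$. For $r=1$ this is an equality. For $r\ge2$, apply the induction hypothesis to each conditional variance in~\eqref{eq:step}:
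\[
\Big(r-\frac32\Big)\Var f\le(r-1)^2\sum_i\Ex\Var_if.
\]
This suffices because $(r-1)^2\le r(r-\frac32)$. The Dirichlet form of Glauber dynamics is $\frac1r\sum_i\Ex\Var_if$, so the gap is at least $1/r^2$.
\end{proof}

\begin{corollary}\label{cor:soft}
Suppose that $|u_0|$ and all $|\log\pi_j(x_j)|$ are at most $P^{O(1)}$. Then we can sample within total variation distance $\delta$ of $\mu$ in time $P^{O(k)}\polylog(2/\delta)$. We can also estimate the normalizing constant of $\mu$ within a factor $2$, with probability $0.99$, in time $P^{O(k)}$.
\end{corollary}
\begin{proof}
Each alphabet has at most $(P+1)^k$ elements, so a step of Glauber dynamics takes time $P^{O(k)}$. Also $\log(1/\mu_{\min})\le P^{O(1)}$. Theorem~\ref{thm:soft} gives the sampler.

For the estimate we use self-reducibility~\cite{JVV86}. Go through the variables in order. Use samples to find a value of the next variable with conditional probability at least $1/(2|\Sigma_j|)$, estimate this probability within a factor $1\pm\frac1{10r}$, and condition on that value. The product of the estimates approximates the probability of one state, whose unnormalized weight is known.
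\end{proof}

\section{Main algorithm}\label{sec:main}

\subsection{The open model and the tight model}

We build two soft models with $u_0=0$. Both have one variable for each knapsack $j$. Its alphabet consists of the vectors $x$ supported on active positions whose multiset of types fits in knapsack $j$, and its weight is $\pi_j(x)=1/x!$. These alphabets can be listed in time $P^{O(k)}$. The other variables take the copies that are left out.
\begin{itemize}
\item The \emph{open model} has $M$ \emph{discard} variables. Each takes the value $0$ with weight $1$, or a value $e_p$ with weight $1/M$.
\item The \emph{tight model} has $M$ discard variables that may use only inactive positions. It also has $2\Delta$ \emph{spare} variables. Each of these takes the value $0$ or a value $e_p$ with $p$ active, always with weight $1$.
\end{itemize}
In both models $r\le5P^2$. For either model, define
\[
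N(u):=u!\sum_{x:\ \sum_jx_j=u}\ \prod_j\pi_j(x_j).
\]
There are $u!/\prod_jx_j!$ ways to distribute the copies of $u$ among the variables so that variable $j$ receives $x_j$. So $N(u)$ counts the allowed assignments of copies to variables, with a factor $1/M$ for each discarded copy. In particular, $N(u)=0$ unless $|u|\le kr$, and
\begin{equation}\label{eq:crude}
N(u)\le r^{kr}\le e^{P^4}.
\end{equation}
The total weight of the ways to discard $q$ given copies is
\[
\beta(q):=\prod_{i=0}^{q-1}(1-i/M)\in[0,1].
\]
For $q\le2P$ we have $\beta(q)\ge1-q^2/2M\ge1/2$.

Set $b=2\Delta+2\Delta'$ and $R_0=(2\Delta)!\,(m+1)^{\Delta+\Delta'}$. Then $b=O(kL^{7/2})$ and $\log R_0=O(kL^{9/2})$. Let $(\Omega^-,\Omega^+)$ denote $(\Omega,\Omega)$ in the open model and $(\Omega^{(0)},\Omega^{(b)})$ in the tight model.

\begin{lemma}\label{lem:sandwich}
If $u$ is balanced, then $N(u)\ge|\Omega^-|/2$. If $D(u)\le\Delta'$, then $N(u)\le R_0|\Omega^+|$.
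\end{lemma}
\begin{proof}
In the open model, $N(u)=\sum_{g\in\Omega(u)}\beta(|g^{-1}(0)|)$. Both claims follow from Lemma~\ref{lem:shift}.

Consider the tight model. If $u$ is balanced and $f\in\Omega^{(0)}$, place the first $n$ copies as in $\hat f$. At most $2\Delta$ active copies remain, and we give them to distinct spare variables. Discarding the inactive copies contributes weight at least $1/2$. This proves the first claim.

For the second, send each assignment to the packing $g\in\Omega(u)$ that leaves out the copies held by spare and discard variables. Each $g$ receives total weight at most $(2\Delta)!$. Let $c=\Delta+\Delta'$. There are at least $n+\Delta-\Delta'$ active copies, so copy $i+c$ exists and is active for all $1\le i\le n-2\Delta'$. At most $2\Delta$ active copies are left out by $g$. Hence $\check g\in\Omega^{(b)}$, and Lemma~\ref{lem:shift}(b) finishes the proof.
\end{proof}

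\subsection{Choosing the prices}

For a price vector $\theta\in\R^V$, let $\mu_\theta$ be the model reweighted by $e^{\ip\theta{y(u)}}$. This is again a soft model, since the factor $e^{\ip\theta{Ax_j}}$ can be absorbed into $\pi_j$. Under $\mu_\theta$, the distribution of $u$ is
\[
\nu_\theta(u)\ \propto\ \rho(u)N(u)e^{\ip\theta{y(u)}}.
\]
Define the convex function
\[
\Phi(\theta):=\log\sum_u\rho(u)N(u)e^{\ip\theta{y(u)}}+2\Delta\|\theta\|_1
\]
on the box $\caB:=[-2P^4,2P^4]^V$. The sum has finitely many nonzero terms, and it is positive because $N(0)=1$.

\begin{lemma}\label{lem:price}
Every $\theta$ satisfies $e^{\Phi(\theta)}\ge|\Omega^-|/4$. Moreover,
\[
\min_{\theta\in\caB}e^{\Phi(\theta)}\le\max\big\{e^{-P^4},\ eR_0|\Omega^+|\big\}.
\]
\end{lemma}
\begin{proof}
A balanced $u$ has $\|y(u)\|_\infty\le2\Delta$, and so
\begin{equation}\label{eq:dominate}
\ip\theta{y(u)}+2\Delta\|\theta\|_1\ge0.
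\end{equation}
The lower bound follows from Lemmas~\ref{lem:balanced} and~\ref{lem:sandwich}.

Let $\theta$ minimize $\Phi$ on $\caB$, and let $\bar y=\Ex_{\nu_\theta}y(u)$. This vector is the gradient of the first term of $\Phi$. By first-order optimality, each $\theta_v$ minimizes $t\bar y_v+2\Delta|t|$ over $|t|\le2P^4$. Therefore
\[
\ip\theta{\bar y}+2\Delta\|\theta\|_1=-2P^4\sum_v\max\{0,|\bar y_v|-2\Delta\}.
\]
By the definition of $\nu_\theta$, the first term of $\Phi(\theta)$ equals
\[
\Ex_{\nu_\theta}\log N(u)+\ip\theta{\bar y}-\Ex_{\nu_\theta}\log\frac{\nu_\theta(u)}{\rho(u)}.
\]
The last expectation is a relative entropy, so it is nonnegative. Hence
\begin{equation}\label{eq:dual}
\Phi(\theta)\le\Ex_{\nu_\theta}\log N(u)-2P^4\sum_v\max\{0,|\bar y_v|-2\Delta\}.
\end{equation}
If $|\bar y_v|\ge3\Delta$ for some $v$, then~\eqref{eq:crude} and~\eqref{eq:dual} give $\Phi(\theta)\le-P^4$.

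Otherwise $|\Ex U(p)-p|\le3\Delta L$ for all $p$. By Theorem~\ref{thm:soft}, $u$ is concentrated, so~\eqref{eq:tail} with $\lambda=\Delta L$ gives
\[
\Pr_{\nu_\theta}[D(u)>\Delta']\le4Pe^{L-3L^2}\le P^{-4}.
\]
In particular some $u$ with $D(u)\le\Delta'$ has $N(u)>0$, so $|\Omega^+|\ge1$ by Lemma~\ref{lem:sandwich}. That lemma and~\eqref{eq:crude} now give $\Ex_{\nu_\theta}\log N(u)\le\log(R_0|\Omega^+|)+1$. We conclude by~\eqref{eq:dual}.
\end{proof}

\begin{lemma}\label{lem:find}
In time $P^{O(k)}\polylog(2/\delta)$ we can find $\theta\in\caB$ that, with probability $1-\delta$, satisfies
\begin{equation}\label{eq:good}
e^{\Phi(\theta)}\le\max\big\{e^{1-P^4},\ e^2R_0|\Omega^+|\big\}.
\end{equation}
\end{lemma}
\begin{proof}
For $u\sim\nu_\theta$, the mean of $y(u)+2\Delta\operatorname{sign}(\theta)$ is a subgradient of $\Phi$ at $\theta$. The norm of this vector and the diameter of $\caB$ are at most $P^{O(1)}$. So the stochastic subgradient method gets within $1$ of the minimum, with probability $1-\delta/2$, using $P^{O(1)}\log(2/\delta)$ samples. We draw them by Corollary~\ref{cor:soft}, accurately enough that all of them can be coupled with exact samples except with probability $\delta/2$. Now apply Lemma~\ref{lem:price}.
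\end{proof}

\subsection{Sampling and counting (proof of Theorem~\ref{thm:main})}

We use the open model. First compute $\theta$ by Lemma~\ref{lem:find}. Then repeat the following trial until it produces an output.
\begin{enumerate}
\item Draw $x\sim\mu_\theta$ and let $u=\sum_jx_j$.
\item Distribute the copies of $u$ among the variables uniformly at random, subject to variable $j$ receiving $x_j$. Let $g\in\Omega(u)$ be the resulting packing, and let $q=|g^{-1}(0)|$.
\item Reject unless $u$ is balanced and $g=\hat f$ for some $f\in\Omega$.
\item Output $f$ with probability $\dfrac1{2\beta(q)}\exp\big(-\ip\theta{y(u)}-2\Delta\|\theta\|_1\big)$, and reject otherwise.
\end{enumerate}
The only candidate in step 3 is the restriction of $g$ to the first $n$ copies, so the test is easy. The probability in step 4 is at most $1$, by~\eqref{eq:dominate} and because $q\le2P$.

Assume for now that step 1 is exact. Steps 1 and 2 produce a given pair $(u,g)$ with probability
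\[
\rho(u)\,\beta(q)\exp\big(\ip\theta{y(u)}+2\Delta\|\theta\|_1-\Phi(\theta)\big).
\]
By Lemma~\ref{lem:shift}(a), for every balanced $u$ and every $f\in\Omega$ there is exactly one $g\in\Omega(u)$ that leads to $f$. So one trial outputs $f$ with probability
\[
\tfrac12\,e^{-\Phi(\theta)}\Pr_\rho[u\text{ is balanced}].
\]
This does not depend on $f$, so the output is uniform on $\Omega$. Since $|\Omega|\ge1$, Lemma~\ref{lem:balanced} and~\eqref{eq:good} show that a trial succeeds with probability at least $1/(4e^2R_0)$.

To sample within distance $\delta$, run Lemma~\ref{lem:find} with failure probability $\delta/3$. Stop after $t=\lceil4e^2R_0\log(3/\delta)\rceil$ trials, and output the empty packing if all of them reject. Implement step 1 by Corollary~\ref{cor:soft} with error $\delta/(3t)$. The total error is at most $\delta$, and the time is $\exp(O(kL^{9/2}))\polylog(2/\delta)$.

For counting, let $\Omega_i$ be the set of packings of the first $i$ items. The restricted families are still shifted, so we can sample from each $\Omega_i$. Removing item $i$ maps $\Omega_i$ to $\Omega_{i-1}$ and is at most $(m+1)$-to-one. Hence
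\[
p_i:=\Pr_{f\in\Omega_i}[f(i)=0]=\frac{|\Omega_{i-1}|}{|\Omega_i|}\ge\frac1{m+1},\qquad|\Omega|=\prod_{i=1}^n\frac1{p_i}.
\]
By a Chernoff bound, $O(n^2m\log(2n)/\eps^2)$ uniform samples for each $i$ estimate all the $p_i$ within a factor $1\pm\eps/(4n)$ with probability $0.9$. We take $1/\delta$ to be ten times the total number of samples. The product of the reciprocals of the estimates is then a $(1\pm\eps)$-approximation of $|\Omega|$ with probability at least $0.8$.\qed

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
Let $k=\lceil\frac nm\log_2(n+1)+\log_2(4m^2/\eps)\rceil$. If $k\ge n$, apply Theorem~\ref{thm:main} directly. Otherwise, consider a packing in which some knapsack $j$ has more than $k$ items. Some other knapsack $j'$ has at most $n/m$ items. Empty $j'$, and then move any subset of the items of $j$ into $j'$. The capacities are equal, so this gives more than $2^k$ distinct packings.

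The original packing can be recovered from the new one given $j$, $j'$ and the old content of $j'$. There are at most $m^2(n+1)^{n/m}$ choices for these. So the packings with more than $k$ items in some knapsack form a fraction at most $m^2(n+1)^{n/m}2^{-k}\le\eps/4$ of $\Omega$. Now apply Theorem~\ref{thm:main}, with error $\eps/2$, to the shifted families of feasible sets of size at most $k$.
\end{proof}

\subsection{Polynomial-time estimates (proof of Theorem~\ref{thm:poly})}

We run the following procedure once for each model. Compute $\theta$ by Lemma~\ref{lem:find} with $\delta=0.01$. We have $e^{\Phi(\theta)}=e^{2\Delta\|\theta\|_1}Z_\theta/C$, where
\[
Z_\theta=\sum_x\Psi(u)e^{\ip\theta{y(u)}}\prod_j\pi_j(x_j).
\]
Corollary~\ref{cor:soft} estimates $Z_\theta$ within a factor $2$. To estimate $C$, apply the same corollary to the soft model that has only the $M$ discard variables of the open model. Its normalizing constant is $C\cdot\Ex_\rho\beta(|u|)$, which lies in $[C/4,C]$ by Lemma~\ref{lem:balanced}. After rescaling, we obtain a number $Y$ with $e^{\Phi(\theta)}\le Y\le64e^{\Phi(\theta)}$.

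Output $4Y$ if $4Y\ge1$, and output $0$ otherwise. By Lemma~\ref{lem:price} we have $4Y\ge|\Omega^-|$, and $|\Omega^-|$ is an integer, so the output is at least $|\Omega^-|$. If the output is nonzero, then $e^{\Phi(\theta)}\ge1/256>e^{1-P^4}$. In that case~\eqref{eq:good} shows that the output is at most $256e^2R_0|\Omega^+|$.

The open model gives $Z$ and the tight model gives $Z_0$, with $R=256e^2R_0$. The total time is $P^{O(k)}=(n+m)^{O(k)}$, and the failure probability is at most $0.06$.\qed

\section{Gaussian-weighted signings (proof of Lemma~\ref{lem:sign})}\label{sec:sign}

Let $\gamma$ be the probability density on $\R^V$ proportional to $e^{-\sigma^2\|\xi\|^2}$. Then $\int e^{\mathrm i\ip\xi z}\gamma(\xi)\,d\xi=e^{-\|z\|^2/4\sigma^2}$ for all $z$. Write $\varphi_j=\ip{a_j}\xi$ and $F(\xi)=\prod_j\cos\varphi_j$. Averaging over uniform signs, we get for every $z_0\in\R^V$
\begin{equation}\label{eq:fourier}
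2^{-t}\sum_se^{-\|z(s)-z_0\|^2/4\sigma^2}=\int F(\xi)\,e^{-\mathrm i\ip\xi{z_0}}\gamma(\xi)\,d\xi.
\end{equation}

Tile $\R^V$ by the boxes $B_\kappa=\{\xi:\|K\xi-\kappa\|_\infty\le1/2\}$ for $\kappa\in\Z^V$. On $B_0$ we have $|\varphi_j|\le1/2$, so $F>0$ there. Put
\[
I:=\int_{B_0}F\gamma>0,\qquad\eta:=\frac1{100P^2}.
\]
The integral $I$ can be exponentially small. The next claim bounds the remaining boxes \emph{relative} to it.

\begin{claim}\label{claim:box}
For every finite list of vectors with $\|a_j\|_1\le K$, we have $\int_{\R^V\setminus B_0}|F|\gamma\le\eta I$.
\end{claim}
\begin{proof}
Fix $\kappa\ne0$. For $\xi\in B_\kappa$ and $\xi'\in B_{-\kappa}$, put $\zeta=(\xi+\xi')/2$ and $\omega=(\xi-\xi')/2$. Then $\zeta\in B_0$ and $\omega\in B_\kappa$, so $\|\omega\|\ge\|\kappa\|/(2K)$.

If $|\phi|\le1/2$, then $\cos^2\phi\ge1/2$. So for every real $\psi$,
\[
|\cos(\phi+\psi)\cos(\phi-\psi)|=|\cos^2\phi-\sin^2\psi|\le\cos^2\phi.
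\]
Taking $\phi=\ip{a_j}\zeta$ and $\psi=\ip{a_j}\omega$ for each $j$ gives $|F(\xi)F(\xi')|\le F(\zeta)^2$. Also $\gamma(\xi)\gamma(\xi')=\gamma(\zeta)^2e^{-2\sigma^2\|\omega\|^2}$. Since $\sigma^2/4K^2=4L$, we obtain
\[
\sqrt{|F(\xi)|\gamma(\xi)\cdot|F(\xi')|\gamma(\xi')}\ \le\ e^{-4L\|\kappa\|^2}F(\zeta)\gamma(\zeta).
\]
Apply the Pr\'ekopa--Leindler inequality to the restrictions of $|F|\gamma$ to $B_\kappa$ and to $B_{-\kappa}$, with $h$ equal to the right-hand side on $B_0$ and to $0$ elsewhere. The two restrictions have the same integral, because $|F|\gamma$ is even. Therefore
\[
\int_{B_\kappa}|F|\gamma\le e^{-4L\|\kappa\|^2}I.
\]
Finally, since $L\ge7$,
\[
\sum_{\kappa\ne0}e^{-4L\|\kappa\|^2}\le(1+3e^{-4L})^{2P}-1\le12Pe^{-4L}\le\eta.\qedhere
\]
\end{proof}

By the claim, \eqref{eq:fourier} is at most $(1+\eta)I$ for every $z_0$, and at least $(1-\eta)I$ for $z_0=0$.

\begin{proof}[Proof of part (a)]
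Completing the square gives
\[
\ip hz-\frac{\|z\|^2}{4\sigma^2}=\sigma^2\|h\|^2-\frac{\|z-2\sigma^2h\|^2}{4\sigma^2}.
\]
So $\Ex e^{\ip h{z(s)}}$ equals $e^{\sigma^2\|h\|^2}$ times the ratio of the values of~\eqref{eq:fourier} at $z_0=2\sigma^2h$ and at $z_0=0$. This ratio is at most $(1+\eta)/(1-\eta)\le2$.
\end{proof}

\begin{proof}[Proof of part (b)]
For $j\ne l$, let $F_{jl}$ be the product $F$ with its $j$-th and $l$-th factors removed. As in~\eqref{eq:fourier},
\[
2^{-t}\sum_s\ip cs^2e^{-\|z(s)\|^2/4\sigma^2}=\int G\gamma,\qquad
G:=\|c\|^2F-\sum_{j\ne l}c_jc_l\sin\varphi_j\sin\varphi_l\,F_{jl}.
\]
Let $\tau=1/\cos^2(1/2)<1.3$. On $B_0$,
\[
G=F\cdot\Big(\sum_jc_j^2(1+\tan^2\varphi_j)-\Big(\sum_jc_j\tan\varphi_j\Big)^2\Big)\le\tau\|c\|^2F.
\]
Outside $B_0$, we bound the sines by $1$ and apply Claim~\ref{claim:box} to $F$ and to each $F_{jl}$. On $B_0$ we have $F_{jl}\le\tau F$. Hence
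\[
\int_{\R^V\setminus B_0}|G|\gamma\le\tau\eta I\Big(\sum_j|c_j|\Big)^2\le\tau\eta t\,\|c\|^2I.
\]
Since $t\le5P^2$, we have $\eta t\le1/20$, and also $\eta\le1/20$. Dividing by the value of~\eqref{eq:fourier} at $z_0=0$ gives
\[
\Ex\ip cs^2\le\frac{\tau(1+\eta t)}{1-\eta}\|c\|^2\le\frac{1.3\cdot1.05}{0.95}\|c\|^2\le\frac32\|c\|^2.\qedhere
\]
\end{proof}

\end{document}
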